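\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath, amsthm, amsfonts, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\E}{\mathcal E}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\title{TWO STATES AND A DIRAC OPERATOR}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{46L30, 46L87, 58B34}
\keywords{States, spectral triples, Connes' metric, representation metric, Gromov--Hausdorff propinquity}

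\begin{abstract}
A. Connes associated with every spectral triple a distance $\rho$ on the states of the underlying $C^*$-algebra. The triple is called metric if $\rho$ induces the weak$^*$ topology, and such triples have been constructed for a number of special classes of algebras. We prove that every separable unital $C^*$-algebra has a metric spectral triple. It can be chosen $\theta$-summable, or in any prescribed $K$-homology class. The main tool is the representation metric $\gamma$ of Bhat and Mukherjee, which compares two states through one vector and two representations. When the representations are compared only on a compact generating set, $\gamma$ metrizes the weak$^*$ topology, and there is a Dirac operator $D$ for which $\|[D,a]\|$ is exactly the $\gamma$-Lipschitz constant of each self-adjoint $a$. The two distances satisfy $\rho\leq\gamma\leq C\rho^{1/3}$, with optimal exponent. The same method shows that the quantum Gromov--Hausdorff propinquity is complete.
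\end{abstract}

\maketitle

\section{Introduction}

Given a unital $C^*$-algebra $\A$, a spectral triple $(H,\sigma,D)$ consists of a representation $\sigma$ of $\A$ on a Hilbert space $H$ and a self-adjoint operator $D$ with compact resolvent, such that $[D,\sigma(a)]$ is bounded for a dense set of $a$. Connes \cite{Con} attached to it the distance
$$\rho_D(\phi,\psi)=\sup\{|\phi(a)-\psi(a)|: a=a^*,\ \|[D,\sigma(a)]\|\leq 1\}$$
on the state space $S(\A)$. Rieffel \cite{Rie98} singled out the requirement that $\rho_D$ induce the weak$^*$ topology, as it does for a compact spin manifold. A faithful triple with this property is called \emph{metric}, or a spectral metric space. An algebra carrying one has to be separable. In analogy with Urysohn's metrization theorem, one may ask whether separability is enough.

Each half of the requirement can always be met on its own. Spectral triples exist on every separable unital algebra, by Baaj and Julg \cite{BJ} and Voiculescu \cite{Voi}. Seminorms which metrize the weak$^*$ topology also exist, by Rieffel \cite[Proposition 1.1]{Rie02}, but these need not come from commutators. The two halves have been combined one class of algebras at a time. Rieffel treated ergodic actions of compact Lie groups and noncommutative tori \cite{Rie98, Rie02}. Ozawa and Rieffel \cite{OR} and Christ and Rieffel \cite{CR} treated hyperbolic and nilpotent groups. Christensen and Ivan settled AF algebras \cite{CI1} and commutative algebras \cite{CI2}. There are also results on equicontinuous crossed products \cite{HSWZ}, on extensions \cite{HZ} and on the Podle\'s sphere \cite{AK}. To our knowledge the general question has remained open. In this paper we answer it affirmatively.

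The idea comes from the paper \emph{Two states} of Bhat and Mukherjee \cite{BM}. The Bures distance compares two states by means of one representation and two vectors. Bhat and Mukherjee use instead one vector $x$ and two representations $\sigma_1,\sigma_2$, and minimize $\|\sigma_1-\sigma_2\|_{cb}$. The resulting `representation metric' is a Wasserstein type distance, in which the couplings are states on the free product $\A*\A$. It induces the norm topology. We keep their couplings and change the cost: for a compact generating set $K$ we put
$$\gamma_K(\phi,\psi)=\inf\ \sup_{b\in K}\|\sigma_1(b)-\sigma_2(b)\|.$$
It turns out that $\gamma_K$ always induces the weak$^*$ topology. This is in contrast with the Wasserstein distance of Biane and Voiculescu \cite{BV} on traces, whose topology is in general strictly finer \cite{GJNS}. The closest earlier statement that we know is due to Kishimoto, Ozawa and Sakai \cite{KOS}. They move suitable weak$^*$ close \emph{pure} states towards each other by unitaries which almost commute with a given finite set.

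The advantage of varying the representation is that a difference of two representations is a commutator. Hence every pair of states supplies a piece of a Dirac operator. Adding these pieces, as Christensen and Ivan \cite{CI2} do for pairs of points of a metric space, we obtain a spectral triple with
$$\|[D,\sigma(a)]\|=\sup_{\phi\neq\psi}\frac{|\phi(a)-\psi(a)|}{\gamma_K(\phi,\psi)}\qquad(a=a^*).$$

Section 2 fixes notation and recalls two known constructions. In Section 3 we prove that $\gamma_K$ metrizes the weak$^*$ topology.

In Section 4 we prove the formula above and deduce the existence theorem. We also show that the metric condition imposes no further restriction on summability or on the $K$-homology class. Our operators are infinite direct sums, and the results do not decide whether a given operator, such as the word length on a group, is metric.

In Section 5 we express Connes' metric, for an arbitrary metric spectral triple, in terms of $\gamma_K$, and show that the two are H\"older equivalent. D'Andrea and Martinetti \cite{DM} earlier wrote Connes' metric as an infimum of Beckmann type. Our formula uses couplings.

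In Section 6 we apply the same construction to Latr\'emoli\`ere's quantum propinquity \cite{L1}. The question of its completeness was the motivation for the dual propinquity \cite{L2}. We show that the two have the same convergent sequences and that the former is complete. The last section contains examples.

\section{Notation and basics of spectral triples}

All algebras and representations are unital, and inner products are linear in the second variable. Unless stated otherwise, $\A\neq\mathbb C$ is a separable $C^*$-algebra. The GNS triple of a state $\phi$ is $(H_\phi,\sigma_\phi,x_\phi)$. By a \emph{generating set} we mean a norm compact set $K$ of self-adjoint elements which, together with $1$, generates $\A$.

Let $\sigma$ be a representation on $H$ and let $D$ be any self-adjoint operator on $H$. Put
$$L_D(a)=\sup_{t\neq0}\ |t|^{-1}\|e^{itD}\sigma(a)e^{-itD}-\sigma(a)\|\in[0,\infty].$$
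It is standard \cite[Proposition 3.2.55]{BR} that $L_D(a)$ is finite exactly when $\sigma(a)$ preserves the domain of $D$ and $[D,\sigma(a)]$ is bounded, and that then $L_D(a)=\|[D,\sigma(a)]\|$. These elements form a $*$-algebra. Clearly $L_{\oplus_kD_k}=\sup_kL_{D_k}$.

\begin{definition}
We call $(H,\sigma,D)$ a \emph{spectral triple} if $D$ has compact resolvent and $L_D$ is finite on a dense set. It is \emph{faithful} if $\sigma$ is. A faithful triple is \emph{metric} if $\rho_D$ is a finite metric inducing the weak$^*$ topology of $S(\A)$.
\end{definition}

The supremum defining $\rho_D$ is taken over all self-adjoint $a\in\A$ with $L_D(a)\leq1$. So we use the strongest form of the metric condition, with no choice of a smaller dense subalgebra.

Let $f:[0,\infty)\to(0,\infty)$ be non-increasing with limit $0$. We say that a triple is \emph{$f$-summable} if $\Tr f(t|D|)<\infty$ for all $t>0$. The functions $(1+s^2)^{-p/2}$ and $e^{-s^2}$ give $p$-summability and $\theta$-summability respectively.

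The next lemma is known (\cite{BJ}, \cite{Voi}). We include the proof for the sake of the bounds.

\begin{lemma}\label{base}
{\rm (i)} For every generating set $K$ there is a faithful spectral triple with $L_D\leq 1$ on $K$.

{\rm (ii)} If self-adjoint contractions $a_1,a_2,\ldots$ generate $\A$, there is a faithful $\theta$-summable spectral triple with $L_D(a_k)\leq k(k+1)$ for all $k$.
\end{lemma}

\begin{proof}
(i) Let $\sigma$ be a faithful representation on a separable infinite dimensional space, and let finite rank projections $e_j$ increase to $1$. By Arveson's theorem on quasicentral approximate units \cite{Arv}, every tail of $(e_j)$ has convex combinations whose commutators with a given finite subset of $\sigma(\A)$ are arbitrarily small. By compactness the same holds for $\sigma(K)$. Choose such combinations $h_1,h_2,\ldots$ from successive disjoint blocks of indices, with $\|[h_n,\sigma(b)]\|\leq2^{-n}$ for $b\in K$. On the range of $e_j-e_{j-1}$, the sum $D=\sum_n(1-h_n)$ is a finite sum of scalars, and its value tends to infinity with $j$. So $D$ has compact resolvent. The unitary groups of the partial sums converge strongly to $e^{itD}$, whence $L_D\leq1$ on $K$.

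(ii) Take the GNS representation of a faithful state $\phi$. Let $P_n$ be the projection onto the span of $x_\phi$ and the vectors $\sigma_\phi(a_{i_1}\cdots a_{i_l})x_\phi$ with $i_1+\cdots+i_l\leq n$. Its rank is at most $2^n$. Put $Q_n=P_n-P_{n-1}$, where $P_{-1}=0$. Then $D=\sum nQ_n$ is $\theta$-summable. Since $Q_m\sigma_\phi(a_k)Q_n=0$ for $|m-n|>k$, the function $e^{itD}\sigma_\phi(a_k)e^{-itD}$ is a trigonometric polynomial of degree at most $k$ with contractive coefficients. Therefore $L_D(a_k)\leq\sum_{|j|\leq k}|j|=k(k+1)$.
\end{proof}

\section{The representation metric of a generating set}

\begin{definition}
Following \cite{BM}, a \emph{joint representation} of two states $\phi,\psi$ is a tuple $(H,\sigma_1,\sigma_2,x)$, where $\sigma_1,\sigma_2$ are representations on $H$ and $x$ is a unit vector with
$$\phi(a)=\langle x,\sigma_1(a)x\rangle,\qquad\psi(a)=\langle x,\sigma_2(a)x\rangle\qquad(a\in\A).$$
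For a generating set $K$, its \emph{cost} is $\sup_{b\in K}\|\sigma_1(b)-\sigma_2(b)\|$. We write $\gamma_K(\phi,\psi)$ for the infimum of the costs.
\end{definition}

It is useful to have a version of this notion which involves only the two GNS spaces.

\begin{definition}
A \emph{link} from $\phi$ to $\psi$ is a contraction $T:H_\phi\to H_\psi$ with $Tx_\phi=x_\psi$. Its \emph{defect} on a set $F\subseteq\A$ is $\sup_{b\in F}\|\sigma_\psi(b)T-T\sigma_\phi(b)\|$.
\end{definition}

A link automatically satisfies $T^*x_\psi=x_\phi$. Consequently
\begin{equation}\label{detect}
\psi(a)-\phi(a)=\langle x_\psi,(\sigma_\psi(a)T-T\sigma_\phi(a))x_\phi\rangle\qquad(a\in\A).
\end{equation}
If $\phi,\psi$ are vector states of larger representations, the GNS spaces sit in them as reducing subspaces. We then extend a link by zero, which does not change its defect.

\begin{lemma}\label{link}
{\rm (i)} If $\gamma_K(\phi,\psi)<s$, there is a link from $\phi$ to $\psi$ of defect less than $s$ on $K$.

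{\rm (ii)} If there is a link of defect $s$ on $K$, then $\gamma_K(\phi,\psi)\leq\frac\pi2s$.
\end{lemma}

\begin{proof}
(i) In a joint representation of cost less than $s$, identify $H_\phi,H_\psi$ with the cyclic subspaces of $x$ for $\sigma_1,\sigma_2$. Let $P$ be the projection onto $H_\psi$ and let $T=P|_{H_\phi}$. Then $Tx=x$ and
$\sigma_\psi(b)T-T\sigma_\phi(b)=P(\sigma_2(b)-\sigma_1(b))|_{H_\phi}$.

(ii) On $H=H_\phi\oplus H_\psi$ put
$$\sigma=\sigma_\phi\oplus\sigma_\psi,\qquad V=\begin{pmatrix}0&T^*\\T&0\end{pmatrix},\qquad U=e^{i\pi V/2}.$$
As $V$ interchanges $x_\phi\oplus0$ and $0\oplus x_\psi$, we have $U(x_\phi\oplus0)=0\oplus ix_\psi$. So $(H,\sigma,U^*\sigma U,x_\phi\oplus0)$ is a joint representation. Its cost is at most $\frac\pi2\sup_{b\in K}\|[V,\sigma(b)]\|=\frac\pi2s$.
\end{proof}

\begin{theorem}\label{weak}
For every generating set $K$, $\gamma_K$ is a metric on $S(\A)$ which induces the weak$^*$ topology.
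\end{theorem}

The substance of the theorem lies in the following lemma, where separability plays no role.

\begin{lemma}\label{key}
Let $\phi$ be a state on any unital $C^*$-algebra, let $F$ be a finite set of self-adjoint elements and let $\epsilon>0$. For every state $\psi$ in some weak$^*$ neighbourhood of $\phi$, there is a link from $\phi$ to $\psi$ of defect at most $\epsilon$ on $F$.
\end{lemma}

\begin{proof}
Write $(H,\sigma,x)$ for the GNS triple of $\phi$. Let $\A_n$ be the span of the products of at most $n$ elements of $F$, with $\A_0=\mathbb C1$. Let $P_n$ be the projection onto $\sigma(\A_n)x$, and put $P_{-1}=0$ and $Q_n=P_n-P_{n-1}$. For $b\in F$, the operator $\sigma(b)$ maps $P_nH$ into $P_{n+1}H$. Hence
$$[\sigma(b),P_n]=Q_{n+1}\sigma(b)Q_n-Q_n\sigma(b)Q_{n+1}.$$
The $Q_n$ are mutually orthogonal, so the positive contraction $h=\frac1N\sum_{n=0}^{N-1}P_n$ satisfies
\begin{equation}\label{cutoff}
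hx=x,\qquad h=P_{N-1}h,\qquad\|[\sigma(b),h]\|\leq\frac{2\|b\|}N\quad(b\in F).
\end{equation}
Fix $N$ so that these commutators have norm at most $\epsilon/2$.

Choose elements $c_1=1,c_2,\ldots,c_m$ such that the vectors $\sigma(c_i)x$ form an orthonormal basis of $P_NH$, the first $m'$ of them spanning $P_{N-1}H$. For a state $\psi$, define $W_\psi:H\to H_\psi$ by
$$W_\psi\sigma(c_i)x=\sigma_\psi(c_i)x_\psi,\qquad W_\psi(1-P_N)=0.$$
Let $b\in F$ and $i\leq m'$. Then $\sigma(bc_i)x=\sum_j\alpha_j\sigma(c_j)x$ for some scalars $\alpha_j$. The element $r=bc_i-\sum_j\alpha_jc_j$ has $\phi(r^*r)=0$, and
$$\|(\sigma_\psi(b)W_\psi-W_\psi\sigma(b))\sigma(c_i)x\|^2=\psi(r^*r).$$
Since $P_{N-1}$ has finite rank, it follows that
\begin{equation}\label{almost}
\|(\sigma_\psi(b)W_\psi-W_\psi\sigma(b))P_{N-1}\|\to0\quad\mbox{as }\psi\to\phi\mbox{ weak}^*.
\end{equation}

Moreover, the Gram matrix $[\psi(c_i^*c_j)]$ tends to the identity. For $\psi$ near $\phi$, apply the Gram--Schmidt process to the vectors $\sigma_\psi(c_i)x_\psi$. It leaves the first of them, $x_\psi$, unchanged. We obtain a partial isometry $W'_\psi$ with $W'_\psi x=x_\psi$ and $\|W'_\psi-W_\psi\|\to0$. So \eqref{almost} holds for $W'_\psi$ as well. Now $T=W'_\psi h$ is a link, and
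$$\sigma_\psi(b)T-T\sigma(b)=(\sigma_\psi(b)W'_\psi-W'_\psi\sigma(b))P_{N-1}h+W'_\psi[\sigma(b),h].$$
For $\psi$ close enough to $\phi$, this has norm at most $\epsilon$ for all $b\in F$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{weak}]
There is always a link of rank one, so $\gamma_K$ is finite by Lemma \ref{link}. It is symmetric and vanishes on the diagonal. Let $R=\max_{b\in K}\|b\|$. For a product $w$ of $l$ elements of $K$, telescoping gives
$$|\phi(w)-\psi(w)|\leq lR^{l-1}\gamma_K(\phi,\psi).$$
Hence $\gamma_K$ separates states, and convergence for $\gamma_K$ implies weak$^*$ convergence.

For the triangle inequality we glue joint representations as in \cite{BM}. Let $(H,\sigma_1,\sigma_2,x)$ and $(H',\sigma_2',\sigma_3,x')$ be joint representations of $\phi_1,\phi_2$ and of $\phi_2,\phi_3$. Identify the cyclic subspaces of $\sigma_2$ and $\sigma_2'$, so that $H=H_{\phi_2}\oplus G$, $H'=H_{\phi_2}\oplus G'$ and $x=x'$. On $H_{\phi_2}\oplus G\oplus G'$ consider
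$$\sigma_1\oplus\sigma_2'|_{G'},\qquad\sigma_2\oplus\sigma_2'|_{G'}=\sigma_2'\oplus\sigma_2|_G,\qquad\sigma_3\oplus\sigma_2|_G.$$
The first and third, with the vector $x$, jointly represent $\phi_1,\phi_3$. Comparison with the second bounds the cost by the sum of the two original costs.

Finally, let $F$ be a finite $\epsilon$-dense subset of $K$. A link of defect at most $\epsilon$ on $F$ has defect at most $3\epsilon$ on $K$. By Lemmas \ref{key} and \ref{link}, $\gamma_K(\phi,\psi)\leq3\pi\epsilon/2$ for all $\psi$ in a weak$^*$ neighbourhood of $\phi$.
\end{proof}

\section{Attainability by a spectral triple}

A self-adjoint element $a$ is a function on the compact metric space $(S(\A),\gamma_K)$. Denote its Lipschitz constant by
$$L_K(a)=\sup_{\phi\neq\psi}\frac{|\phi(a)-\psi(a)|}{\gamma_K(\phi,\psi)}\in[0,\infty].$$
Evidently $L_K\leq1$ on $K$. We first observe that $L_K$ dominates every commutator seminorm with this property.

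\begin{proposition}\label{max}
Let $\sigma$ be a representation on $H$, and let $D$ be a self-adjoint operator on $H$ with $L_D\leq1$ on $K$. Then $L_D(a)\leq L_K(a)$ for all self-adjoint $a$.
\end{proposition}

\begin{proof}
Put $\sigma_t=e^{itD}\sigma(\cdot)e^{-itD}$. For each unit vector $x$, the tuple $(H,\sigma,\sigma_t,x)$ is a joint representation of two states, of cost at most $|t|$. So $|\langle x,(\sigma_t(a)-\sigma(a))x\rangle|\leq|t|L_K(a)$. As $\sigma_t(a)-\sigma(a)$ is self-adjoint, its norm obeys the same bound.
\end{proof}

Our main theorem says that this upper bound is attained, for all $a$ at once, by an operator with compact resolvent.

\begin{theorem}\label{main}
For every generating set $K$ of $\A$, there is a metric spectral triple $(H,\sigma,D)$ such that
$$L_D(a)=L_K(a)\quad\mbox{for all self-adjoint }a\in\A.$$
If there is a faithful $f$-summable spectral triple whose seminorm is bounded on $K$, then $(H,\sigma,D)$ can be chosen $f$-summable.
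\end{theorem}

\begin{proof}
Start from a faithful spectral triple $(H_0,\sigma_0,D_0)$ with $L_{D_0}\leq1$ on $K$. It is provided by Lemma \ref{base}(i), or by rescaling the given $f$-summable triple. As $\sigma_0$ is faithful, convex combinations of its vector states are weak$^*$ dense in $S(\A)$. Let $\Sigma$ be a countable dense set of such combinations. List the pairs of distinct elements of $\Sigma$ as $(\phi_k,\psi_k)$, $k\geq1$, each pair occurring infinitely often. Put $\gamma_k=\gamma_K(\phi_k,\psi_k)>0$ and $\epsilon_k=1/(k+1)$.

Fix $k$. For some $n$, both $\phi_k$ and $\psi_k$ are vector states of the $n$-fold multiple $\tau$ of $\sigma_0$. Let $D_0^{(n)}$ be the corresponding multiple of $D_0$. By Lemma \ref{link}(i) there is a link $T$ from $\phi_k$ to $\psi_k$ of defect at most $\gamma_k/(1-\epsilon_k)$ on $K$. Regard it as an operator on $H_0^n$ and set $W=(1-\epsilon_k)^2T/\gamma_k$. Then
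$$\|[W,\tau(b)]\|=\|[W^*,\tau(b)]\|\leq1-\epsilon_k\qquad(b\in K).$$
For a real number $M\geq\max\{k,2\|W\|\}$, define
$$D_k=\begin{pmatrix}\epsilon_kD_0^{(n)}&M+W^*\\M+W&-\epsilon_kD_0^{(n)}\end{pmatrix}$$
on $H_0^n\oplus H_0^n$, with representation $\tau\oplus\tau$. The scalar $M$ does not contribute to commutators, so
\begin{equation}\label{upper}
L_{D_k}(b)\leq\epsilon_k+(1-\epsilon_k)=1\qquad(b\in K).
\end{equation}
If $L_{D_k}(a)$ is finite, then $[W,\tau(a)]$ is a corner of the commutator of $D_k$ with $\tau(a)\oplus\tau(a)$. Hence by \eqref{detect},
\begin{equation}\label{lower}
|\phi_k(a)-\psi_k(a)|\leq(1-\epsilon_k)^{-2}\gamma_k\,L_{D_k}(a)\qquad(a\in\A).
\end{equation}

Next we estimate the eigenvalues. Let $G$ be the operator obtained from $D_k$ by deleting $W$ and $W^*$. Then $G^2$ is a direct sum of $2n$ copies of $\epsilon_k^2D_0^2+M^2$. On the common domain of $D_k$ and $G$,
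$$\|D_k\xi\|\geq\|G\xi\|-\|W\|\|\xi\|\geq\tfrac12\|G\xi\|.$$
Thus $D_k$ has compact resolvent and $|D_k|\geq k/2$. In the $f$-summable case, the min-max principle gives
$$\Tr f(t|D_k|)\leq2n\Tr f\Big(\frac t2\sqrt{\epsilon_k^2D_0^2+M^2}\Big).$$
For each $t>0$ the right side is finite, and it tends to $0$ as $M\to\infty$ by dominated convergence. In this case we take $M$ so large that $\Tr f(|D_k|/k)\leq2^{-k}$.

Let $(H,\sigma,D)$ be the direct sum over $k$. The representation is faithful, and $D$ has compact resolvent because $|D_k|\geq k/2$. In the $f$-summable case, $\Tr f(t|D_k|)\leq2^{-k}$ for $k\geq1/t$, so $D$ is $f$-summable. By \eqref{upper}, $L_D\leq1$ on $K$. Hence we have a spectral triple, and $L_D\leq L_K$ by Proposition \ref{max}.

Now let $a$ be self-adjoint with $L_D(a)<\infty$. Each pair occurs infinitely often, so \eqref{lower} gives
$$|\phi(a)-\psi(a)|\leq\gamma_K(\phi,\psi)L_D(a)\qquad(\phi,\psi\in\Sigma).$$
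By Theorem \ref{weak} both sides are weak$^*$ continuous in $(\phi,\psi)$, so the inequality holds for all states. Therefore $L_K=L_D$ and $\rho_D\leq\gamma_K$.

Since $L_D$ is finite on a dense $*$-subalgebra, $\rho_D$ separates states. The identity map from the weak$^*$ compact space $S(\A)$ to the metric space $(S(\A),\rho_D)$ is continuous by Theorem \ref{weak}. It is therefore a homeomorphism.
\end{proof}

We can now answer the question raised in the Introduction.

\begin{theorem}\label{exist}
Let $\A$ be a separable unital $C^*$-algebra.

{\rm (i)} $\A$ has a $\theta$-summable metric spectral triple.

{\rm (ii)} $\A$ has an $f$-summable metric spectral triple if and only if it has a faithful $f$-summable spectral triple.

{\rm (iii)} Every class in $K^0(\A)$ or $K^1(\A)$ is represented by a metric spectral triple.
\end{theorem}

\begin{proof}
The case $\A=\mathbb C$ is trivial. Given any spectral triple, choose a sequence of self-adjoint generators on which its seminorm is finite. After rescaling them and adjoining $0$, we have a generating set $K$ on which the seminorm is at most $1$. So (ii) follows from Theorem \ref{main}, and then (i) follows from Lemma \ref{base}(ii).

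For (iii), the theorem of Baaj and Julg \cite{BJ} says that every class is represented by a spectral triple $(H',\sigma',D')$, graded in the even case. Choose $K$ for this triple as above, and let $(H,\sigma,D)$ be given by Theorem \ref{main}. Let $s_1,s_2,s_3$ be the Pauli matrices, and consider $D\otimes s_1$ on $H\otimes\mathbb C^2$, graded by $1\otimes s_3$ in the even case. Its bounded transform $F$ anticommutes with $J=1\otimes s_2$. So $F\cos t+J\sin t$, $0\leq t\leq\pi/2$, is an operator homotopy to a degenerate module. Hence $D'\oplus(D\otimes s_1)$ represents the given class. By Proposition \ref{max}, its seminorm on self-adjoint elements is $\max\{L_{D'},L_K\}=L_K$. Thus it is metric.
\end{proof}

\begin{remark}\label{all}
The seminorm of every metric spectral triple is of the form $L_K$. Indeed, fix a state $\phi_0$ and take
$$K=\{a=a^*:L_D(a)\leq1,\ \phi_0(a)=0\}.$$
This set is closed, and the metric condition is equivalent to its total boundedness (\cite{Rie98}, \cite[Proposition 1.3]{OR}). So it is a generating set. Since $L_K\leq1$ on $K$, we get $L_K\leq L_D$. Proposition \ref{max} gives the reverse inequality.
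\end{remark}

\section{Relationship of the representation metric with Connes' metric}

Fix a generating set $K$ and put $R=\max_{b\in K}\|b\|$. Write $\gamma=\gamma_K$, and let $\rho$ be Connes' metric for any triple with seminorm $L_K$. By Remark \ref{all}, this covers all metric spectral triples. Bhat and Mukherjee \cite{BM} bound their metric between $\|\phi-\psi\|$ and $2\|\phi-\psi\|^{1/2}$. Here the exponent is different.

\begin{theorem}\label{holder}
For all states $\phi,\psi$,
$$\rho(\phi,\psi)\leq\gamma(\phi,\psi)\leq12\,R^{2/3}\rho(\phi,\psi)^{1/3}.$$
\end{theorem}

We begin with an exact formula of Kantorovich--Rubinstein type.

\begin{lemma}\label{dual}
$\rho(\phi,\psi)$ is the infimum of $\sum_kt_k\gamma(\phi_k,\psi_k)$ over all finite decompositions $\phi-\psi=\sum_kt_k(\phi_k-\psi_k)$, where $t_k\geq0$ and $\phi_k,\psi_k$ are states.
\end{lemma}

\begin{proof}
By the Jordan decomposition, every hermitian functional vanishing at $1$ is a non-negative multiple of a difference of states. So the infimum defines a seminorm $p$ on the real space of these functionals. Clearly $\rho(\phi,\psi)\leq p(\phi-\psi)$.

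By the Hahn--Banach theorem there is a real linear functional $\ell$ with $|\ell|\leq p$ and $\ell(\phi-\psi)=p(\phi-\psi)$. The affine function $\mu\mapsto\ell(\mu-\psi)$ on $S(\A)$ is $1$-Lipschitz for $\gamma$. By Theorem \ref{weak} it is weak$^*$ continuous, and hence it is evaluation at a self-adjoint $a\in\A$. Then $L_K(a)\leq1$ and $\phi(a)-\psi(a)=p(\phi-\psi)$.
\end{proof}

To pass from such a decomposition to a single link, we eliminate the auxiliary states by a feedback connection in the sense of Redheffer \cite{Red}. A similar elimination appears in the transducers of Belovs, Jeffery and Yolcu \cite{BJY}. We insert a damping factor in order to control the operator norm.

\begin{proof}[Proof of Theorem \ref{holder}]
Only the second inequality needs proof. Let $\rho'>\rho(\phi,\psi)$. By Lemmas \ref{dual} and \ref{link}(i), there are a decomposition as above, numbers $s_k>0$ with $\sum t_ks_k\leq\rho'$, and links $T_k$ from $\phi_k$ to $\psi_k$ of defect at most $s_k$ on $K$. We suppress the representations from the notation. Put $x=x_\phi$, $y=x_\psi$, and
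$$u=\bigoplus_k\sqrt{t_k}\,x_{\phi_k}\in X=\bigoplus_kH_{\phi_k},\qquad
v=\bigoplus_k\sqrt{t_k}\,x_{\psi_k}\in Y=\bigoplus_kH_{\psi_k}.$$
The vectors $x\oplus v$ and $y\oplus u$ define the same positive functional, because $\phi+\sum t_k\psi_k=\psi+\sum t_k\phi_k$. So there is a partial isometry $J:H_\phi\oplus Y\to H_\psi\oplus X$, intertwining the actions of $\A$, with
$$J(x\oplus v)=y\oplus u,\qquad J^*(y\oplus u)=x\oplus v.$$

Fix $\lambda>0$. Put $r_k=(1+\lambda s_k)^{-1}$ and $\Theta=\bigoplus r_kT_k:X\to Y$. Since $\|\Theta\|<1$, the equations
$$J(\xi\oplus\Theta Z\xi)=T\xi\oplus Z\xi,\qquad J^*(\eta\oplus\Theta^*Z'\eta)=T'\eta\oplus Z'\eta$$
have unique bounded linear solutions $Z:H_\phi\to X$, $T:H_\phi\to H_\psi$, $Z':H_\psi\to Y$ and $T':H_\psi\to H_\phi$. Write $Z_k,Z_k',u_k$ for the components of $Z,Z',u$. As $J$ is a contraction,
\begin{equation}\label{energy}
\|T\xi\|^2+\sum_k(1-r_k^2)\|Z_k\xi\|^2\leq\|\xi\|^2,
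\end{equation}
and the same holds for $T',Z'$.

Apply $a\in\A$ to the first defining equation and take the inner product with $\eta\oplus\Theta^*Z'\eta$. Using $aJ=Ja$ and the second equation, we get
$$\langle\eta,aT\xi\rangle-\langle T'\eta,a\xi\rangle=\langle Z'\eta,(a\Theta-\Theta a)Z\xi\rangle.$$
For $a=1$ this says that $T'=T^*$. For $a\in K$ the right side has modulus at most $\sum_kr_ks_k\|Z_k'\eta\|\|Z_k\xi\|$. Now $\lambda r_ks_k=1-r_k\leq1-r_k^2$. So by \eqref{energy} and the Cauchy--Schwarz inequality,
\begin{equation}\label{defect}
\|aT-Ta\|\leq1/\lambda\qquad(a\in K).
\end{equation}

Next put $\alpha=1-\re\langle y,Tx\rangle\geq0$. Since $T$ is a contraction, expanding the squares shows that $\|Tx-y\|^2$, $\|T^*y-x\|^2$ and $1-\|Tx\|^2$ are all at most $2\alpha$. Take $\xi=x$ in the first defining equation and pair it with $y\oplus u$. As $T_k^*x_{\psi_k}=x_{\phi_k}$, this yields
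$$1-\langle y,Tx\rangle=\sum_k(1-r_k)\langle u_k,Z_kx\rangle.$$
We have $\sum(1-r_k)\|u_k\|^2\leq\lambda\sum t_ks_k\leq\lambda\rho'$, while $\sum(1-r_k)\|Z_kx\|^2\leq2\alpha$ by \eqref{energy}. Hence $\alpha^2\leq2\alpha\lambda\rho'$, and so $\alpha\leq2\lambda\rho'$.

Let $yx^*$ denote the operator $\xi\mapsto\langle x,\xi\rangle y$. Then
$$\tilde T=yx^*+(1-yy^*)T(1-xx^*)$$
is a link, and
$$\|T-\tilde T\|\leq\|Tx-y\|+\|T^*y-x\|\leq4\sqrt{\lambda\rho'}.$$
By \eqref{defect}, its defect on $K$ is at most $1/\lambda+8R\sqrt{\lambda\rho'}$. For $1/\lambda=(16R^2\rho')^{1/3}$ this equals $3(16R^2\rho')^{1/3}$. Apply Lemma \ref{link}(ii), note that $\frac{3\pi}216^{1/3}<12$, and let $\rho'$ decrease to $\rho(\phi,\psi)$.
\end{proof}

\section{Relation to the propinquity}

Lemma \ref{key} can also be used to compare states of different algebras. We recall the definitions from \cite{L1, L2, L3}.

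A \emph{Leibniz space} $(\A,L)$ is a $C^*$-algebra with a densely defined lower semicontinuous seminorm $L$ on its self-adjoint part, subject to the following conditions. Its kernel is $\mathbb R1$, the dual metric on $S(\A)$ induces the weak$^*$ topology, and
$$\max\{L(\re(ab)),L(\im(ab))\}\leq\|a\|L(b)+\|b\|L(a).$$
The ball $\{L\leq1\}$ is then totally bounded modulo scalars.

A \emph{tunnel} between $(\A,L_\A)$ and $(\B,L_\B)$ is a Leibniz space $(\E,L)$ with $*$-homomorphisms $p,q$ onto $\A,\B$, for which $L_\A,L_\B$ are the quotient seminorms. These maps embed $S(\A)$ and $S(\B)$ isometrically in $S(\E)$. The \emph{extent} of the tunnel is the larger of the two Hausdorff distances to $S(\E)$. The \emph{dual propinquity} $\Lambda^*$ is the infimum of the extents.

A \emph{bridge} consists of embeddings $\sigma,\tau$ of $\A,\B$ into a common $C^*$-algebra and an element $\omega$ of that algebra, such that some state $\mu$ satisfies
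\begin{equation}\label{level}
\mu((1-\omega)^*(1-\omega))=\mu((1-\omega)(1-\omega)^*)=0.
\end{equation}
Its \emph{reach} is the Hausdorff distance between $\sigma(\{L_\A\leq1\})\omega$ and $\omega\tau(\{L_\B\leq1\})$. Its \emph{height} is the least $\delta$ for which the restrictions of the states \eqref{level} are $\delta$-dense in both $S(\A)$ and $S(\B)$. Its \emph{length} is the larger of reach and height. For a class $\mathcal C$ of Leibniz spaces, the \emph{quantum propinquity} $\Lambda_{\mathcal C}$ is the infimum of the total lengths of finite chains of bridges through members of $\mathcal C$. For the class of all Leibniz spaces we write $\Lambda$.

We use two results of Latr\'emoli\`ere \cite{L2, L3}: the metric $\Lambda^*$ is complete, and $\Lambda^*\leq c\Lambda$ for an absolute constant $c$.

\begin{theorem}\label{bridge}
Let $(\A,L)$ and $(\B_n,L_{\B_n})$ be Leibniz spaces such that $\Lambda^*(\A,\B_n)\to0$. Then there are single bridges from $\A$ to $\B_n$ whose lengths tend to $0$.
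\end{theorem}

\begin{proof}
Choose tunnels $(\E_n,L_n,p_n,q_n)$ with extents $\chi_n\to0$. Every state of $\E_n$ is within $\chi_n$ of a state of $\A$. So for self-adjoint $e\in\E_n$ with $L_n(e)<\infty$,
\begin{equation}\label{extent}
\|e\|\leq\|p_n(e)\|+\chi_nL_n(e).
\end{equation}
Consider the sequences $e=(e_n)$, $e_n\in\E_n$, for which $p(e):=p_n(e_n)$ is independent of $n$ and $L_n(\re e_n)$, $L_n(\im e_n)$ are bounded. By \eqref{extent} and the Leibniz inequality they form a unital $*$-subalgebra of $\prod\E_n$. Let $\E$ be its closure. Then $p$ extends to a $*$-homomorphism of $\E$ onto $\A$.

Let $\epsilon>0$. Choose a finite set $F\subseteq\{L<1\}$ such that $F+\mathbb R1$ is $\epsilon$-dense in $\{L\leq1\}$. Lift each $a\in F$ to a self-adjoint $e^a\in\E$ with $L_n(e_n^a)\leq1$ for all $n$, and put $a^{(n)}=q_n(e^a_n)$. Choose an $\epsilon$-dense set $\phi_1,\ldots,\phi_m$ in $S(\A)$, and states $\psi_{i,n}$ of $\B_n$ within $\chi_n$ of $\phi_i$ in $S(\E_n)$.

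The states $e\mapsto\psi_{i,n}(q_n(e_n))$ of $\E$ converge weak$^*$ to $\phi_i\circ p$. Fix a large $n$ and write $\psi_i=\psi_{i,n}$. Lemma \ref{key} gives contractions $T_i:H_{\phi_i}\to H_{\psi_i}$ with $T_ix_{\phi_i}=x_{\psi_i}$ and
$$\|\sigma_{\psi_i}(a^{(n)})T_i-T_i\sigma_{\phi_i}(a)\|\leq\epsilon\qquad(a\in F).$$
Form $\sigma$ and $\tau$ by adding to $\bigoplus\sigma_{\phi_i}$ and $\bigoplus\sigma_{\psi_i}$ faithful representations of $\A$ and $\B_n$ on separable infinite dimensional spaces. Identify the two resulting Hilbert spaces by a unitary taking each $x_{\phi_i}$ to $x_{\psi_i}$. Put $\omega=(T_1\oplus\cdots\oplus T_m\oplus0)^*$.

Both $\omega$ and $\omega^*$ fix the vectors $x_{\phi_i}$, so their vector states satisfy \eqref{level}. The $\psi_i$ are $(\epsilon+2\chi_n)$-dense in $S(\B_n)$. Hence we have a bridge of height at most $\epsilon+2\chi_n$.

To estimate the reach, note that
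$$\|\sigma(a+t)\omega-\omega\tau(a^{(n)}+t)\|\leq\epsilon\qquad(a\in F,\ t\in\mathbb R).$$
Given $b$ with $L_{\B_n}(b)<1$, lift it to a self-adjoint $e\in\E_n$ with $L_n(e)\leq1$. Choose $a\in F$ and $t\in\mathbb R$ with $\|p_n(e)-a-t\|\leq\epsilon$. Applying \eqref{extent} to $e-e^a_n-t$ gives $\|b-a^{(n)}-t\|\leq\epsilon+2\chi_n$. Thus the elements $a^{(n)}+t$ are $(\epsilon+2\chi_n)$-dense in $\{L_{\B_n}\leq1\}$. As $\|\omega\|\leq1$, the reach is at most $2\epsilon+2\chi_n$.
\end{proof}

\begin{corollary}
On every class $\mathcal C$, the metrics $\Lambda_{\mathcal C}$ and $\Lambda^*$ have the same convergent sequences. If $\mathcal C$ is closed for $\Lambda^*$, then $\Lambda_{\mathcal C}$ is complete. In particular, the quantum propinquity $\Lambda$ is complete.
\end{corollary}

\begin{proof}
The first assertion follows from Theorem \ref{bridge} and the inequalities $\Lambda^*\leq c\Lambda\leq c\Lambda_{\mathcal C}$. A Cauchy sequence for $\Lambda_{\mathcal C}$ is Cauchy for $\Lambda^*$, so it has a $\Lambda^*$-limit. If $\mathcal C$ is closed, this limit lies in $\mathcal C$ and the first assertion applies.
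\end{proof}

\begin{remark}
When all Leibniz spaces are allowed as intermediate points, there is also the direct estimate $\Lambda\leq2\Lambda^*$. Given a tunnel $(\E,L,p,q)$ of extent $\chi$, embed $\A$ and $\E$ in $\A\oplus(\A\otimes_{\min}\E)$ by $a\mapsto(a,a\otimes1)$ and $e\mapsto(p(e),1\otimes e)$, and take $\omega=(1,0)$. This bridge has reach $0$ and height at most $\chi$, and a second such bridge joins $\E$ to $\B$. The argument gives neither single bridges nor the result for smaller classes.
\end{remark}

\section{Examples}

We first look at the commutative case, which also shows that the exponent in Theorem \ref{holder} is the best possible.

\begin{example}
Let $(X,d)$ be a compact metric space, and let $K\subseteq C(X)$ consist of the real $1$-Lipschitz functions vanishing at a base point. One-dimensional joint representations give $\gamma_K(\delta_x,\delta_y)\leq d(x,y)$. Together with $L_K\leq1$ on $K$, this shows that $L_K$ is the usual Lipschitz constant. So $\rho$ is the Kantorovich metric, and Theorem \ref{main} recovers $d$ exactly, as in \cite{CI2}.

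Now take $X=[0,2]$ with base point $0$. For $0<s<1$ put $c=\sqrt{1-s^2}$ and
$$\phi=c^2\delta_0+s^2\delta_1,\qquad\psi=c^2\delta_0+s^2\delta_{1+s}.$$
Then $\rho(\phi,\psi)=s^3$. Both GNS spaces are $\mathbb C^2$ with cyclic vector $(c,s)$, and the coordinate function acts on them as $\operatorname{diag}(0,1)$ and $\operatorname{diag}(0,1+s)$. A link $[T_{ij}]$ of defect $\kappa$ on $K$ therefore satisfies $(1+s)|T_{21}|\leq\kappa$ and $s|T_{22}|\leq\kappa$. Since $cT_{21}+sT_{22}=s$, we get $\kappa\geq s/2$. By Lemma \ref{link}(i),
$$\gamma_K(\phi,\psi)\geq\tfrac12\rho(\phi,\psi)^{1/3}.$$
\end{example}

For finitely generated algebras, the compactness of the Lipschitz ball takes an explicit form.

\begin{example}
Let $K$ be a finite generating set of contractions, and let $\A_n$ be the span of the products of at most $n$ of its elements. By Lemma \ref{base}(ii), the triple of Theorem \ref{main} can be taken $\theta$-summable. It satisfies the Jackson type inequality
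$$\operatorname{dist}(a,\A_n)\leq\frac{2L_D(a)}{n+1}\qquad(a=a^*,\ n\geq0).$$
Indeed, for a state $\phi$, take $h$ as in \eqref{cutoff} with $F=K$ and $N=n+1$. Proposition \ref{max} gives $\|[h,\sigma_\phi(a)]\|\leq2L_D(a)/N$. As $hx_\phi=x_\phi$ and the range of $h$ lies in $\sigma_\phi(\A_n)x_\phi$,
$$\inf_{b\in\A_n}\phi((a-b)^*(a-b))\leq(2L_D(a)/N)^2.$$
The expression under the infimum is continuous and convex in $b$, and continuous and affine in $\phi$. By the minimax theorem \cite{Sion}, the infimum commutes with the supremum over $S(\A)$, which gives the claim.

This applies to the Cuntz algebras $\mathcal O_m$, $m<\infty$, and to the full and reduced $C^*$-algebras of every finitely generated group.
\end{example}

\begin{example}
The reduced $C^*$-algebra of a non-amenable discrete group has no finitely summable spectral triple, by Connes \cite{Con}. So $\theta$-summability in Theorem \ref{exist}(i) cannot be replaced by finite summability.

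On the other hand, suppose that $\A$ has a separating sequence of finite dimensional representations $\sigma_n$, as do the full $C^*$-algebras of countable free groups. Given $f$, choose scalars $\lambda_n\geq n$ with $f(\lambda_n/n)\dim\sigma_n\leq2^{-n}$. Then $\bigoplus\sigma_n$ and $\bigoplus\lambda_n$ form a faithful $f$-summable triple whose seminorm vanishes identically. By Theorem \ref{main}, every $L_K$ is the seminorm of an $f$-summable metric spectral triple. Taking $f(s)=1/\log(2+s)$, we obtain one which is $p$-summable for all $p>0$.
\end{example}

\end{document}
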